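\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\R}{\mathbb{R}}

\title[Strict Gaussian causality of chain graphs]{A short proof of the
  criterion for strict Gaussian causality of chain graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The bidirected edges of a mixed graph are commonly read as effects
  of hidden variables.  Fox, K\"aufl and Drton proved that, for a
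  Gaussian chain graph model, this reading can be made exact if and
  only if the bidirected part of the graph is decomposable.  Their
  proof of necessity studies treks and d-connecting walks in an
  arbitrary acyclic digraph with hidden nodes.  We give a short,
  self-contained proof that never inspects the edges of this digraph.
  It doubles one error variance at a time and applies a single
  conditional independence relation to the resulting rank-one update
  of the covariance matrix.  The idea also extends to simple acyclic
  mixed graphs that contain an induced bidirected cycle of length at
  least four.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A linear structural equation model can account for unobserved causes
in two ways.  It can include them as hidden nodes of an acyclic
digraph, or it can leave them out and let error terms be correlated,
as recorded by the bidirected edges of a mixed graph.  Under
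normality, the second description may admit more distributions than
the first \cite{RS02,DY10}.  Fox, K\"aufl and Drton \cite{FKD15}
determined the chain graphs for which a suitable digraph closes this
gap.  The purpose of this note is to prove their theorem by elementary
linear algebra.  We first set up the models, in the notation of
\cite{FKD15}.

Let $\G=(V,D,B)$ be a mixed graph with finite vertex set $V$, directed
edges $u\to v$ in $D$, bidirected edges $u\bi v$ in $B$, and no loops.
We assume that $\G$ is \emph{acyclic}, meaning that $(V,D)$ has no
directed cycle.  Write $\R^D$ for the real $V\times V$ matrices
$\Lambda=(\lambda_{uv})$ with $\lambda_{uv}=0$ unless $u\to v\in D$.
Write $\PD(B)$ for the positive definite $V\times V$ matrices
$\Omega=(\omega_{uv})$ with $\omega_{uv}=0$ unless $u=v$ or
$u\bi v\in B$.  If the error vector $\epsilon$ is normal with
covariance matrix $\Omega$, then the solution of the structural
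equations
\begin{equation}
  \label{eq:sem}
  X=\Lambda^TX+\epsilon
\end{equation}
is normal with covariance matrix
\begin{equation}
  \label{eq:cov}
  \Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
\end{equation}
None of the models restricts the mean vector, so we regard them as
sets of covariance matrices.

\begin{definition}
  The \emph{model} $\N(\G)$ is the set of matrices \eqref{eq:cov} with
  $\Lambda\in\R^D$ and $\Omega\in\PD(B)$.  An acyclic digraph
  $\D=(U,E)$ is treated as a mixed graph without bidirected edges, so
  its errors are independent.  For $U\supseteq V$, the \emph{hidden
    variable model} $\N_V(\D)$ consists of the $V\times V$ submatrices
  of the members of $\N(\D)$.
\end{definition}

\begin{definition}
  The graph $\G$ is \emph{strictly Gaussian causal} if
  $\N(\G)=\N_V(\D)$ for some acyclic digraph $\D$ whose vertex set
  contains $V$.
\end{definition}

The \emph{bidirected part} $(V,B)$ is \emph{decomposable} if it has no
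chordless cycle of length four or more.  A cycle
$v_1,\dots,v_n,v_{n+1}=v_1$ with $n\ge2$ is \emph{semi-directed} if
each step is an edge $v_i\to v_{i+1}$ or $v_i\bi v_{i+1}$, and at
least one step is of the first kind.  A \emph{chain graph} is a mixed
graph that has no such cycle.  The following are Theorems~1.2 and~1.3
of \cite{FKD15}, the second being the main result of that paper.

\begin{theorem}[\cite{FKD15}]
  \label{thm:sufficient}
  Every acyclic mixed graph with decomposable bidirected part is
  strictly Gaussian causal.
\end{theorem}

\begin{theorem}[\cite{FKD15}]
  \label{thm:main}
  A chain graph is strictly Gaussian causal if and only if its
  bidirected part is decomposable.
\end{theorem}

The hard part is necessity, because the digraph $\D$ is arbitrary.  It
may have any number of hidden nodes, these may have observed parents,
and the edges among observed nodes need not be those of $\G$.  Drton
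and Yu \cite{DY10} treated bidirected graphs and digraphs in which all
edges lead from hidden to observed nodes; they excluded chordless
cycles by changing the sign of one covariance.  The proof in
\cite{FKD15}, which is the only one we know for the full theorem,
realizes this sign change in an arbitrary digraph.  It selects a set
of edges by means of d-connecting walks and negates their
coefficients.  Five lemmas and a corollary then track the effect on
the trek system expansion of subdeterminants from \cite{STD10}.

We vary the error variances instead of the edge coefficients.  A
matrix in $\N_V(\D)$ is a sum of terms $mm^T$, one for each error, and
doubling the variance of an error adds its term a second time.  If
$\N_V(\D)\subseteq\N(\G)$, then the new matrix still obeys the
conditional independence relations of $\G$.  At a suitable starting
matrix, this forces each $m$ to have at most two non-zero coordinates
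on a given chordless cycle, and the inequality $2|ab|\le a^2+b^2$
gives a contradiction.  The doubling step is our contribution.  The
other ingredients are known and are credited where they occur.  We
prove all of them, apart from Dirac's lemma on simplicial nodes and
the formula for a Gaussian conditional covariance.

Section~\ref{sec:sufficiency} gives the proof of
Theorem~\ref{thm:sufficient}.  Two facts about covariance matrices are
recorded in Section~\ref{sec:preliminaries} and combined in
Section~\ref{sec:chain} to finish the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:discussion} takes the argument beyond chain graphs.

\section{Graphs with decomposable bidirected part}
\label{sec:sufficiency}

This direction is included for completeness and follows the idea of
\cite{DY10,FKD15}.  A \emph{clique} is a set of nodes that are
pairwise adjacent in $(V,B)$.  Dirac's lemma \cite{Dir61} states that
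every non-empty decomposable graph has a \emph{simplicial} node, that
is, a node whose neighbors form a clique.  It leads to the familiar
sparse Cholesky decomposition; see \cite{AHMR88} and
\cite[\S3]{DY10}.

\begin{lemma}
  \label{lem:cholesky}
  If $(V,B)$ is decomposable and $n=|V|$, then there are cliques
  $K_1,\dots,K_n$ such that every $\Omega\in\PD(B)$ can be written as
  $\sum_{i=1}^n w_iw_i^T$ with $w_i\in\R^V$ supported on $K_i$.
\end{lemma}

\begin{proof}
  We use induction on $n$, the case $n\le1$ being clear.  Let $K_1$
  consist of a simplicial node $v$ and its neighbors.  The vector
  $w_1=\omega_{vv}^{-1/2}\,\Omega_{V,v}$ is supported on the clique
  $K_1$, so $\Omega-w_1w_1^T$ still vanishes at all non-edges.  Its
  row and column $v$ are zero, and the remaining block is a Schur
  complement of $\Omega$ and thus positive definite.  Apply the
  induction hypothesis to this block and the decomposable graph
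  induced on $V\setminus\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
  Take the cliques from Lemma~\ref{lem:cholesky}.  Form an acyclic
  digraph $\D$ by adding to $(V,D)$ new nodes $h_1,\dots,h_n$ and the
  edges $h_i\to v$ for $v\in K_i$.  In the structural equations of
  $\D$, absorb the hidden variables into the errors of the observed
  ones.  This shows that $\N_V(\D)$ consists of the matrices
  \eqref{eq:cov} with $\Lambda\in\R^D$ and
  \begin{equation}
    \label{eq:omega}
    \Omega=\Delta+\sum_{i=1}^n w_iw_i^T,
  \end{equation}
  where $\Delta$ is any diagonal matrix with positive diagonal and
  $w_i$ is any vector supported on $K_i$.  All matrices
  \eqref{eq:omega} lie in $\PD(B)$.  Conversely, if $\Omega\in\PD(B)$,
  then $\Omega-\eta I\in\PD(B)$ for small $\eta>0$, and
  Lemma~\ref{lem:cholesky} yields \eqref{eq:omega} with
  $\Delta=\eta I$.  Therefore $\N_V(\D)=\N(\G)$.
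\end{proof}

\section{Error variances and conditional covariances}
\label{sec:preliminaries}

We need one property of hidden variable models and one of chain graph
models.

\begin{lemma}
  \label{lem:rank-one}
  Let $\D=(U,E)$ be an acyclic digraph with $U\supseteq V$, and let
  $\Sigma\in\N_V(\D)$.  Then there are vectors $m^h\in\R^V$, $h\in U$,
  such that
  \[
  \Sigma=\sum_{h\in U}m^h(m^h)^T
  \]
  and $\Sigma+t\,m^h(m^h)^T\in\N_V(\D)$ for all $h\in U$ and $t>0$.
\end{lemma}

\begin{proof}
  Solving the structural equations of $\D$ gives
  $X_V=\sum_{h\in U}c^h\epsilon_h$, with independent errors
  $\epsilon_h$ and vectors $c^h\in\R^V$ that depend only on the edge
  coefficients.  Let $\delta_h$ be the variance of $\epsilon_h$, and
  put $m^h=\sqrt{\delta_h}\,c^h$.  Then $\Sigma$ is the stated sum,
  and replacing $\delta_h$ by $(1+t)\delta_h$ adds $t\,m^h(m^h)^T$.
\end{proof}

The second property is a standard conditional independence relation;
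compare \cite{RS02} and \cite[Lemma~4.1]{FKD15}.

\begin{lemma}
  \label{lem:ci}
  Let $\G$ be a chain graph, let $C\subseteq V$ induce a connected
  subgraph of $(V,B)$, and let
  $A=\{a: a\to c\in D\text{ for some }c\in C\}$.  Then
  $A\cap C=\emptyset$, and every $\Sigma=(\sigma_{uv})\in\N(\G)$
  satisfies
  \begin{equation}
    \label{eq:ci}
    \sigma_{uv}=\Sigma_{u,A}(\Sigma_{A,A})^{-1}\Sigma_{A,v}
  \end{equation}
  for all distinct $u,v\in C$ with $u\bi v\notin B$.  (The right-hand
  side is zero if $A=\emptyset$.)
\end{lemma}

\begin{proof}
  Let $W\supseteq A$ be the set of nodes from which a directed path
  with at least one edge leads to $C$.  A node $w\in W$ can neither
  lie in $C$ nor be joined to $C$ by a bidirected edge.  Otherwise we
  could follow the path from $w$ to $C$ and return to $w$ along
  bidirected edges, and this closed walk would contain a semi-directed
  cycle.  Thus $A\cap C=\emptyset$ and, in \eqref{eq:sem}, the error
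  vectors $\epsilon_W$ and $\epsilon_C$ are independent.

  Since $X_A$ is a function of $\epsilon_W$, it is independent of
  $\epsilon_C$.  The equation $X_C=(\Lambda_{A,C})^TX_A+\epsilon_C$
  now shows that the conditional covariance matrix of $X_C$ given
  $X_A$ is $\Omega_{C,C}$.  The two sides of \eqref{eq:ci} therefore
  differ by $\omega_{uv}=0$.
\end{proof}

\section{Chain graphs}
\label{sec:chain}

In view of Theorem~\ref{thm:sufficient}, the next proposition
completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
  \label{prop:witness}
  If the bidirected part of a chain graph $\G$ is not decomposable,
  then some matrix $\Sigma\in\N(\G)$ belongs to no hidden variable
  model $\N_V(\D)$ that is contained in $\N(\G)$.
\end{proposition}

\begin{proof}
  Let $C=\{1,\dots,p\}$, $p\ge4$, be a chordless cycle of $(V,B)$,
  numbered in cyclic order.  The quadratic form
  \[
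  (x_1-x_2)^2+\dots+(x_{p-1}-x_p)^2+(x_p+x_1)^2
  \]
  is positive definite, as it vanishes only if $x_1=\dots=x_p=-x_1$.
  Its matrix $L$ has entries $2$ on the diagonal, $\pm1$ at the edges
  of the cycle, and $0$ elsewhere.  Choose $\eta>0$ with $L-\eta I$
  positive definite, and set
  \begin{equation}
    \label{eq:witness}
    \Sigma=\begin{pmatrix}L-\eta I&0\\0&I\end{pmatrix},
  \end{equation}
  with blocks indexed by $C$ and $V\setminus C$.  Then
  $\Sigma\in\PD(B)$, and taking $\Lambda=0$ shows that
  $\Sigma\in\N(\G)$.

  Assume that $\Sigma\in\N_V(\D)\subseteq\N(\G)$, and let $m=m^h$ be
  any of the vectors from Lemma~\ref{lem:rank-one}.  We claim that
  \begin{equation}
    \label{eq:claim}
    m_um_v=0\quad\text{for all distinct $u,v\in C$ with
      $u\bi v\notin B$.}
  \end{equation}
  Indeed, $\Sigma+mm^T$ lies in $\N(\G)$ and so satisfies
  \eqref{eq:ci}.  Because $A\cap C=\emptyset$, we have
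  $\Sigma_{A,A}=I$ and $\Sigma_{C,A}=0$.  Also, $\sigma_{uv}=0$.
  Hence, \eqref{eq:ci} for $\Sigma+mm^T$ reads
  \[
  m_um_v\;=\;m_um_v\cdot m_A^T(I+m_Am_A^T)^{-1}m_A
  \;=\;m_um_v\cdot\frac{\|m_A\|^2}{1+\|m_A\|^2},
  \]
  where we used that $(I+m_Am_A^T)m_A=(1+\|m_A\|^2)m_A$.  The fraction
  is less than one, and \eqref{eq:claim} follows.

  The cycle contains no triangle.  By \eqref{eq:claim}, each $m^h$
  thus has at most two non-zero coordinates in $C$, and
  $2|ab|\le a^2+b^2$ gives
  $\sum_{u\ne v}|m^h_um^h_v|\le\sum_u(m^h_u)^2$, where $u$ and $v$
  range over $C$.  Summing over $h$, we obtain
  \begin{equation}
    \label{eq:trace}
    2p\;=\;\sum_{u\ne v}|\sigma_{uv}|
    \;\le\;\sum_h\sum_{u\ne v}|m^h_um^h_v|
    \;\le\;\sum_h\sum_u(m^h_u)^2
    \;=\;\sum_u\sigma_{uu}\;=\;(2-\eta)p,
  \end{equation}
  a contradiction.
\end{proof}

The comparison with the trace in \eqref{eq:trace} was used for the
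three-cycle in \cite[Example~1.3]{DY10}, and it is an elementary case
of the theory of matrices of factor width two \cite{BCPT05}.  The
matrix $L-\eta I$ is a variant of the one in
\cite[Example~5.2]{DY10}.

\begin{example}
  For $p=4$ we may take $\eta=1/2$.  The matrix
  \[
  2L-I=\begin{pmatrix}
    3&-2&0&2\\ -2&3&-2&0\\ 0&-2&3&-2\\ 2&0&-2&3
  \end{pmatrix}
  \]
  has eigenvalues $3\pm2\sqrt2>0$.  Its trace is $12$, whereas the
  absolute values of its off-diagonal entries add up to $16$.
\end{example}

\section{Discussion}
\label{sec:discussion}

The digraph entered the proof of necessity only through
Lemma~\ref{lem:rank-one}.  Proposition~\ref{prop:witness} therefore
remains true if $\D$ may have directed cycles, provided its structural
equations are uniquely solvable.  On the other hand, we have not
reproved the intermediate result \cite[Proposition~4.3]{FKD15} that
certain sets of conditional covariance matrices are closed under a
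sign change, since the theorem does not require it.

The chain graph assumption served only to establish \eqref{eq:claim},
and it can be weakened by letting $t\to0$ in
Lemma~\ref{lem:rank-one}.  Call $\G$ \emph{simple} if no two nodes are
joined by both a directed and a bidirected edge.  The linear equations
in the proof below are those used for parameter identification in
\cite{DFS11}.

\begin{proposition}
  \label{prop:simple}
  Let $\G$ be a simple acyclic mixed graph.  If $(V,B)$ has a
  chordless cycle $C$ of length at least four and no directed edge
  joins two nodes of $C$, then $\G$ is not strictly Gaussian causal.
\end{proposition}

\begin{proof}
  Suppose that $\N_V(\D)=\N(\G)$.  Take $\Sigma$ from
  \eqref{eq:witness} and $m=m^h$ from Lemma~\ref{lem:rank-one}.  It
  suffices to prove \eqref{eq:claim}, which again leads to
  \eqref{eq:trace}.  For each $t>0$, there is a matrix
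  $\Lambda=\Lambda(t)\in\R^D$ with
  \[
  \Omega:=Q(I-\Lambda)\in\PD(B),\qquad\text{where}\quad
  Q=(I-\Lambda)^T(\Sigma+t\,mm^T).
  \]

  We show by induction along a topological order that every column of
  $\Lambda$ is $O(t)$ as $t\to0$.  Let $P$ be the set of parents of a
  node $v$.  If $P$ is empty, then column $v$ is zero.  Otherwise,
  simplicity gives $\Omega_{P,v}=0$, that is,
  $Q_{P,P}\Lambda_{P,v}=Q_{P,v}$.  The columns of $\Lambda$ indexed by
  $P$ are $O(t)$ by the induction hypothesis, so
  $Q_{P,V}=\Sigma_{P,V}+O(t)$.  Now $\Sigma_{P,P}$ is invertible, and
  $\Sigma_{P,v}=0$ because no directed edge lies within $C$.  Hence
  $\Lambda_{P,v}=O(t)$.

  It follows that
  $\Omega=\Sigma+t\,mm^T-\Lambda^T\Sigma-\Sigma\Lambda+O(t^2)$.  The
  parents of nodes in $C$ lie outside $C$, so $\Lambda^T\Sigma$ and
  $\Sigma\Lambda$ vanish on $C\times C$.  For $u$ and $v$ as in
  \eqref{eq:claim}, we get $0=\omega_{uv}=t\,m_um_v+O(t^2)$, and thus
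  $m_um_v=0$.
\end{proof}

Proposition~\ref{prop:simple} applies in particular to ancestral
graphs with directed and bidirected edges, for which a
characterization was sought in \cite[\S5]{FKD15}.  Its assumption on
directed edges cannot be dropped, by \cite[Example~2.1]{FKD15}.  What
remains open is the case in which $(V,B)$ is not decomposable but each
of its chordless cycles of length at least four has a directed chord.

\end{document}
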